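\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\bH}{\mathbf H}
\newcommand{\dist}{\mathrm{dist}}

\title{A Short Proof of the Monotonicity of Hyperbolic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that Bernstein's hyperbolic entropy does not increase along mean curvature flow, in any dimension and codimension. The convexity of the heat kernel behind this fact is deduced from Millson's identity by one application of the Cauchy--Schwarz inequality, without any explicit formula for the kernel.
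\end{abstract}
\maketitle

\section{Introduction}
In \cite{Bernstein}, Bernstein carried the entropy of Colding and Minicozzi \cite{CM} over from Euclidean space to hyperbolic space. To describe his functional, write $K_n(\tau,\rho)>0$ for the heat kernel of $\Hyp^n$ at time $\tau>0$ and distance $\rho\geq 0$ from the pole. Given $p_0\in\Hyp^{n+k}$ and $t_0\in\Real$, put
$$
\Phi_n^{t_0,p_0}(t,p)=K_n\big(t_0-t,\dist_{\Hyp^{n+k}}(p,p_0)\big),\qquad t<t_0,\ p\in\Hyp^{n+k}.
$$
An $n$-dimensional submanifold $\Sigma\subset\Hyp^{n+k}$ then has \emph{hyperbolic entropy}
$$
\lambda_{\Hyp}[\Sigma]=\sup_{p_0\in\Hyp^{n+k},\,\tau>0}\int_\Sigma K_n\big(\tau,\dist_{\Hyp^{n+k}}(p,p_0)\big)\,dVol_\Sigma(p).
$$

By a \emph{smooth mean curvature flow} $\set{\Sigma_t}_{t\in[0,T)}$ we mean a smooth family of immersions $\mathbf{x}(t,\cdot):M\to\Hyp^{n+k}$ of a fixed manifold, with images $\Sigma_t$, whose velocity $\partial_t\mathbf{x}$ is the mean curvature vector $\bH$. Volumes are counted with multiplicity. We say $\Sigma$ has \emph{exponential volume growth} if, for some $A>0$ and some center, its volume in the ball of radius $R$ is at most $Ae^{AR}$ for all $R>0$. We call $\Sigma$ a \emph{cone over $p_0$} if it contains the geodesic segment from each of its points to $p_0$.

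The purpose of this note is to give a short proof of the following hyperbolic version of Huisken's monotonicity \cite{Huisken}.

\begin{thm}\label{MainThm}
Let $n\geq 1$ and $k\geq 0$. Let $\set{\Sigma_t}_{t\in[0,T)}$ be a smooth mean curvature flow of complete $n$-dimensional submanifolds of $\Hyp^{n+k}$, and suppose $\Sigma_0$ has exponential volume growth. For any $p_0\in\Hyp^{n+k}$ and $t_0>0$, the function
$$
F(t)=\int_{\Sigma_t}\Phi_n^{t_0,p_0}(t,p)\,dVol_{\Sigma_t}(p),\qquad 0\leq t<\min\set{t_0,T},
$$
is finite and locally absolutely continuous. At every $t\in(0,\min\set{t_0,T})$,
$$
\frac{d}{dt}F(t)\leq 0,
$$
and equality forces $\Sigma_t$ to be minimal and a cone over $p_0$.

Moreover, $t\mapsto\lambda_{\Hyp}[\Sigma_t]$ is non-increasing.
\end{thm}

Since no curvature bound at infinity is assumed, we read $\frac{d}{dt}F(t)$ as the upper derivative $\limsup_{s\to t}\frac{F(s)-F(t)}{s-t}$. This is the usual derivative whenever the latter exists, which is the case at almost every $t$, and at every $t$ if $M$ is closed.

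Theorem \ref{MainThm} contains \cite[Theorem 1.1]{Bernstein}, with the dimension threshold there equal to $N=\infty$. Bernstein reduced that theorem to the inequality
\begin{equation}\label{SuperconvexEqn}
\partial_\rho^2\log K_n-\coth(\rho)\,\partial_\rho\log K_n>0\qquad\mbox{for }\rho>0.
\end{equation}
He verified \eqref{SuperconvexEqn} for $n=3$ by a power series computation, and used an integral recurrence to show that it passes from dimension $n$ to dimension $n-1$. The general case is due to Zhang \cite{Zhang}, who viewed \eqref{SuperconvexEqn} as convexity of $\log K_n$ in the variable $\sigma=\cosh\rho$. Zhang's proof first reduces to odd $n$ by Bernstein's descent. It then uses the expansion, from \cite{DM}, of the odd-dimensional kernels in terms of polynomials in the $\sigma$-derivatives of $\rho/\sinh\rho$, together with an inequality of Yu and Zhao \cite{YZ} for those derivatives. The extension to Cartan--Hadamard manifolds in \cite{BB} takes Zhang's result as an input.

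Our argument needs none of these steps and does not distinguish between odd and even $n$. By Millson's identity, the successive $\sigma$-derivatives of $K_n$ are, up to alternating signs and positive factors, the heat kernels $K_{n+2},K_{n+4},\ldots$. As heat kernels are positive, $K_n$ is completely monotone in $\sigma$, and such functions are log-convex. Section \ref{KernelSec} gives the details. In Section \ref{ProofSec} we carry out the computation of Huisken and Bernstein in the same variable, and justify it for non-compact flows.

\section{Log-convexity of the heat kernel of $\Hyp^n$}\label{KernelSec}
Two classical properties of $K_n$ will be quoted. The first is Millson's identity (see \cite{DM} or \cite{GN}): for all $n\geq1$,
\begin{equation}\label{MillsonEqn}
-\frac{1}{\sinh\rho}\,\partial_\rho K_n(\tau,\rho)=2\pi e^{n\tau}K_{n+2}(\tau,\rho).
\end{equation}
The second is Gaussian decay: for all $n\geq 1$ and every compact $I\subset(0,\infty)$,
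\begin{equation}\label{GaussEqn}
K_n(\tau,\rho)\leq C(n,I)\,e^{-\frac{\rho^2}{4\tau}}\qquad\mbox{for }\tau\in I,\ \rho\geq0.
\end{equation}
This is clear for $n=1$, and for $n\geq2$ it is a weak form of \cite[Theorem 3.1]{DM}.

Fix $n$ and define $u$ on $(0,\infty)\times[1,\infty)$ by $u(\tau,\cosh\rho)=K_n(\tau,\rho)$. Primes will denote derivatives in $\sigma=\cosh\rho$. In this variable the radial heat equation reads
\begin{equation}\label{HeatEqn}
\partial_\tau u=(\sigma^2-1)u''+n\sigma u'.
\end{equation}
Since $\partial_\sigma=\frac{1}{\sinh\rho}\partial_\rho$, iterating \eqref{MillsonEqn} gives
\begin{equation}\label{CMEqn}
f_j:=(-\partial_\sigma)^ju=(2\pi)^je^{j(n+j-1)\tau}K_{n+2j}>0\qquad\mbox{for all }j\geq0.
\end{equation}
By \eqref{HeatEqn} and \eqref{CMEqn}, $u$ is smooth up to $\sigma=1$. By \eqref{GaussEqn} and \eqref{CMEqn}, for all $j,m\geq0$,
\begin{equation}\label{DecayEqn}
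f_j\leq C(n,j,m,I)\,\sigma^{-m}\qquad\mbox{on }I\times[1,\infty).
\end{equation}

The next statement is \eqref{SuperconvexEqn}, whose left side equals $\sinh^2(\rho)\,(\log u)''$.

\begin{prop}\label{ConvexProp}
For all $\tau>0$ and $\sigma>1$, one has $uu''>(u')^2$.
\end{prop}
\begin{proof}
Fix $\tau$, $\sigma$ and an integer $l\geq2$. Repeated integration by parts, with no boundary terms at infinity by \eqref{DecayEqn}, shows that
$$
\int_0^\infty s^{l-j}f_{l+1}(\tau,\sigma+s)\,ds=(l-j)!\,f_j(\tau,\sigma)\qquad\mbox{for }j=0,1,2.
$$
As $f_{l+1}>0$, the Cauchy--Schwarz inequality gives $\big((l-1)!\,f_1\big)^2\leq l!\,(l-2)!\,f_0f_2$. In other words,
$$
(u')^2\leq\frac{l}{l-1}\,uu''.
$$
Letting $l\to\infty$, we find that $v=\log u$ satisfies $v''\geq0$.

Suppose $v''$ vanishes at some point of $(0,\infty)\times(1,\infty)$. This point is an interior minimum of $v''$, so there $\partial_\tau v''=v'''=0$ and $v''''\geq0$. By \eqref{HeatEqn},
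$$
\partial_\tau v=(\sigma^2-1)\big(v''+(v')^2\big)+n\sigma v'.
$$
Differentiate this twice in $\sigma$ and evaluate at that point. All terms containing $v''$ or $v'''$ drop out, leaving
$$
0=(\sigma^2-1)v''''+2(v')^2.
$$
This is impossible, because $v'=-f_1/f_0\neq0$. Hence $v''>0$.
\end{proof}

\begin{rem}
The first paragraph of the proof is a version of the classical fact that completely monotone functions are log-convex. That fact is usually derived from their representation as Laplace transforms \cite[Chapter IV]{Widder}. The integral formula used here in its place is the standard one for multiply monotone functions \cite{Williamson}. Complete monotonicity in $\cosh\rho$ is also implicit in the probabilistic formulas for $K_n$ surveyed in \cite[Section 3]{MY}, and is used in work of Kevo \cite{Kevo} on Dirac operators on hyperbolic space.
\end{rem}

\section{Proof of Theorem \ref{MainThm}}\label{ProofSec}
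Fix $p_0$ and $t_0$, and now regard $\rho=\dist_{\Hyp^{n+k}}(\cdot,p_0)$ and $\sigma=\cosh\rho$ as functions on $\Hyp^{n+k}$. In the hyperboloid model $\sigma$ is the restriction of a linear function. It is smooth and satisfies
$$
\nabla^2\sigma=\sigma\,g_{\Hyp^{n+k}}\qquad\mbox{and}\qquad|\nabla\sigma|^2=\sigma^2-1.
$$
Along $\Sigma_t$, split $\nabla\sigma=\nabla^\top\sigma+\nabla^\perp\sigma$ into tangential and normal parts. We pull everything back to $M$, write $dV$ and $\Delta$ for the volume element and Laplacian of $\Sigma_t$, and take $\partial_t$ at a fixed point of $M$. Thus
\begin{equation}\label{EvolEqn}
\partial_t\sigma=\bH\cdot\nabla\sigma,\qquad\Delta\sigma=n\sigma+\bH\cdot\nabla\sigma,\qquad\partial_t\,dV=-|\bH|^2dV.
\end{equation}

Below, $u$ and its derivatives are evaluated at $(t_0-t,\sigma)$. Set $\Phi=\Phi_n^{t_0,p_0}=u(t_0-t,\sigma)$ and
$$
Q=u|\bH|^2-2u'\,\bH\cdot\nabla^\perp\sigma+u''|\nabla^\perp\sigma|^2.
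$$
Where $\sigma>1$, Proposition \ref{ConvexProp} says precisely that $Q$ is a positive definite quadratic form in the pair $(\bH,\nabla^\perp\sigma)$. Where $\sigma=1$ one has $\nabla\sigma=0$ and $Q=u|\bH|^2$. Therefore,
\begin{equation}\label{QEqn}
Q\geq0,\mbox{ and $Q$ vanishes only where }\bH=\nabla^\perp\sigma=0.
\end{equation}

The following is an integrated form of the monotonicity formula of \cite{Bernstein}.

\begin{prop}\label{FormulaProp}
Under the hypotheses of Theorem \ref{MainThm}, $F$ is finite and, whenever $0\leq t_1<t_2<\min\set{t_0,T}$,
$$
F(t_2)-F(t_1)=-\int_{t_1}^{t_2}\int_M Q\,dV\,dt.
$$
\end{prop}
\begin{proof}
From \eqref{HeatEqn} and \eqref{EvolEqn},
\begin{align*}
\partial_t\Phi&=-u''|\nabla\sigma|^2-n\sigma u'+u'\,\bH\cdot\nabla\sigma,\\
\Delta\Phi&=u''|\nabla^\top\sigma|^2+n\sigma u'+u'\,\bH\cdot\nabla\sigma.
\end{align*}
Adding these, and using that $\bH$ is normal, we obtain
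\begin{equation}\label{PointwiseEqn}
\partial_t(\Phi\,dV)=-(\Delta\Phi+Q)\,dV.
\end{equation}
When $M$ is closed, integrating \eqref{PointwiseEqn} finishes the proof.

In general, we have to check integrability. By the volume growth of $\Sigma_0$, there is an $m>0$ with $\int_{\Sigma_0}\sigma^{-m}dV<\infty$. Let $w=e^{-(m^2+1)t/2}\sigma^{-m}$. Since $|\nabla\sigma|\leq\sigma$, \eqref{EvolEqn} gives
$$
\partial_t(w\,dV)\leq\Big(-\tfrac{m^2+1}{2}+m|\bH|-|\bH|^2\Big)w\,dV\leq-\tfrac12\big(1+|\bH|^2\big)w\,dV.
$$
Integrating first in time and then over $M$ yields, for every $s\in[0,T)$,
\begin{equation}\label{WeightEqn}
\int_{\Sigma_s}w\,dV+\frac12\int_0^s\int_M\big(1+|\bH|^2\big)w\,dV\,dt\leq\int_{\Sigma_0}\sigma^{-m}dV<\infty.
\end{equation}
On the other hand, \eqref{DecayEqn} shows that, for $t\in[0,t_2]$,
$$
\Phi+|\nabla\Phi|\leq Cw\qquad\mbox{and}\qquad|\Delta\Phi|+Q\leq C\big(1+|\bH|^2\big)w.
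$$
So $F$ is finite, and Fubini's theorem allows us to integrate \eqref{PointwiseEqn} over $[t_1,t_2]\times M$.

It remains to see that $\Delta\Phi$ contributes nothing, for which we use Gaffney's cutoff argument \cite{Gaffney}. By \eqref{WeightEqn}, both $|\nabla\Phi|$ and $\Delta\Phi$ are integrable on $\Sigma_t$ for almost every $t\in[t_1,t_2]$. Fix such a $t$. By completeness, each component of $\Sigma_t$ carries compactly supported Lipschitz functions $0\leq\eta_i\leq1$ with $\eta_i\to1$ pointwise and $|\nabla^\top\eta_i|\leq1/i$. On that component,
$$
\int\Delta\Phi\,dV=\lim_{i\to\infty}\int\eta_i\,\Delta\Phi\,dV=-\lim_{i\to\infty}\int\nabla^\top\eta_i\cdot\nabla^\top\Phi\,dV=0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $D(t)=\int_{\Sigma_t}Q\,dV\in[0,\infty]$. By \eqref{QEqn} and Proposition \ref{FormulaProp}, $F$ is locally absolutely continuous and non-increasing. By Fatou's lemma, $D$ is lower semicontinuous. Hence, at every $t\in(0,\min\set{t_0,T})$,
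$$
\frac{d}{dt}F(t)=-\liminf_{s\to t}\frac{1}{s-t}\int_t^sD(r)\,dr\leq-D(t)\leq0.
$$

If $\frac{d}{dt}F(t)=0$, then $Q$ vanishes identically on $\Sigma_t$. By \eqref{QEqn}, $\Sigma_t$ is then minimal and the unit vector field $-\nabla\rho$ is tangent to it away from $p_0$. The integral curve of this field in $\Sigma_t$ that starts at a point $p\neq p_0$ runs with unit speed along the geodesic segment from $p$ to $p_0$. As $\Sigma_t$ is complete, the curve continues until it reaches $p_0$. Thus $\Sigma_t$ is a cone over $p_0$.

Finally, let $0\leq t_1<t_2<T$, $p_0\in\Hyp^{n+k}$ and $\tau>0$. With $t_0=t_2+\tau$, the inequality $F(t_2)\leq F(t_1)$ gives
$$
\int_{\Sigma_{t_2}}K_n(\tau,\rho)\,dV\leq\int_{\Sigma_{t_1}}K_n(\tau+t_2-t_1,\rho)\,dV\leq\lambda_{\Hyp}[\Sigma_{t_1}].
$$
The supremum of the left side over $p_0$ and $\tau$ is $\lambda_{\Hyp}[\Sigma_{t_2}]$.
\end{proof}

\end{document}
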